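\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\intv}[2]{\llbracket #1,#2\rrbracket}

\title{\bf A Short Proof of Thermalization for a Metastable System of Spiking Neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study a finite line of spiking neurons with leakage. André proved that, when the leak rate is below its critical value, the number of spikes per unit of time is close to a constant over long time windows which are short compared with the mean time of extinction. We give a short and elementary proof of this theorem. It rests on one inequality in finite volume, which says that half of the system is unlikely to be quiescent unless the whole system has a fair chance of dying. No block construction and no exponential estimate is needed.
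\end{abstract}

\section{Introduction}

The system can be described in a few words. Neurons are placed on a line, and each carries a non-negative integer, its membrane potential. A neuron with positive potential spikes at rate $1$. Its potential then falls to $0$, and each of its two neighbors gains one unit. Every neuron also leaks at rate $\gamma$, which sends its potential to $0$ and has no effect on the others.

This model is a continuous time relative of the one of Galves and Löcherbach \cite{GL}. It is due to Ferrari, Galves, Grigorescu and Löcherbach \cite{FGGL}, who showed that on $\Z$ it has a phase transition at some $\gamma_c\in\,]0,\infty[$. A finite system always dies out, but for $\gamma<\gamma_c$ it has the two features that define metastability in the sense of \cite{CGOV}. First, its time of extinction is asymptotically exponential. André proved this for small $\gamma$ in \cite{A19} and for all $\gamma<\gamma_c$ in \cite{A22} (see \cite{AP,LM} for related models). Second, its temporal averages before extinction are close to those of a stationary state. This property, known as \emph{thermalization}, is the main theorem of \cite{A22}.

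The proof in \cite{A22}, the only one we know of, follows Schonmann's treatment of the contact process \cite{Sch}. It shows that the edge of the dual process has positive speed, as in \cite{Du}, and then uses the comparison with one-dependent percolation of \cite{DG}. This yields exponential decay of time correlations and survival on a half-line, which are finally combined with the exponential limit law for the time of extinction.

Here we prove the same theorem (Theorem \ref{thm:main}) with none of these ingredients. The real issue is to show that, at a time which may be almost as large as the mean time of extinction, there are still active neurons on both sides of the origin. If the system had positive correlations, this would follow from the square-root trick of percolation theory (see \cite[Chapter 11]{Gr}): when each half is quiescent with probability $p$, both are with probability at least $p^2$. Positive correlations fail here, because a spike switches one neuron off while switching others on. Our contribution is Proposition \ref{prop:sqrt}, which shows that the conclusion of the trick essentially holds nonetheless. The other steps are standard, and are credited and proved where they appear. The only result on the model that we import is the phase transition of \cite{FGGL}, and it serves only to say that the limit is not $0$.

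Section \ref{sec:model} contains the definitions and the theorem. Section \ref{sec:aux} sets up the graphical construction and the dual process. The square-root estimate is proved in Section \ref{sec:sqrt}, and the theorem is deduced from it in Section \ref{sec:main}.

\section{Definition of the model and main result}
\label{sec:model}

Write $\intv{a}{b}=\Z\cap[a,b]$ and fix $\gamma>0$. The set of neurons $I$ is either $\Z$ or $I_n=\intv{-n}{n}$ with $n\geq1$. Neuron $i$ has a \textbf{membrane potential} $X_i(t)\in\{0,1,2,\ldots\}$. It is \textbf{active} when $X_i(t)>0$ and \textbf{quiescent} otherwise. There are two kinds of transitions.
\begin{itemize}
\item At rate $\gamma$ neuron $i$ \textbf{leaks}: $X_i$ is set to $0$.
\item At rate $\ind_{X_i>0}$ neuron $i$ \textbf{spikes}: $X_i$ is set to $0$, and $X_j$ increases by one for each $j\in\{i-1,i+1\}\cap I$.
\end{itemize}
All neurons are active at time $0$. We denote by $\gamma_c$ the critical value of \cite{FGGL} for the system on $\Z$, whose definition is recalled in Section \ref{sec:prop}.

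For the system on $I_n$, the \textbf{time of extinction} $\tau_n$ is the first time at which all neurons are quiescent, and $N_i$ is the point process of the spikes of neuron $i$. For a finite set $F\subset\Z$, $t\geq0$ and $R>0$, put
$$\widehat N^n_R(t,F)=\frac1R\sum_{i\in F\cap I_n}N_i([t,t+R]).$$

\begin{theorem}[André \cite{A22}]\label{thm:main}
Let $0<\gamma<\gamma_c$. There is a number $0<\rho<1$, depending only on $\gamma$, with the following property. If $(R_n)$ is a sequence of positive numbers such that $R_n\to\infty$ and $R_n/\E(\tau_n)\to0$, then for every finite $F\subset\Z$ and every $t\geq0$
$$\widehat N^n_{R_n}(t,F)\ \overset{\P}{\underset{n\to\infty}{\longrightarrow}}\ |F|\cdot\rho .$$
\end{theorem}

\section{The auxiliary process and its dual}
\label{sec:aux}

The rates depend on the potentials only through the set of active neurons. As in \cite{FGGL,A19,A22} we work with this set, called the \textbf{auxiliary process}. It is denoted $\xi(s)$ for the system on $\Z$ and $\xi_n(s)$ for the system on $I_n$.

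\subsection{Graphical construction}

We use Harris' construction \cite{H78}. On each line $\{i\}\times\,]0,\infty[$, $i\in\Z$, put \textbf{spike marks} according to a Poisson process $N_i^*$ of rate $1$ and \textbf{leak marks} according to a Poisson process of rate $\gamma$, all independently. Almost surely no two marks have the same time. A neuron leaks at its leak marks, and spikes at those of its spike marks which find it active.

A \textbf{path} on $[a,b]$ is a right-continuous function $\pi:[a,b]\to\Z$ with finitely many jumps such that, for every $u\in\,]a,b]$:
\begin{itemize}
\item if $(\pi(u-),u)$ is not a mark, then $\pi(u)=\pi(u-)$;
\item if $(\pi(u-),u)$ is a mark, then it is a spike mark and $\pi(u)=\pi(u-)\pm1$.
\end{itemize}
In the second case we say that $\pi$ \textbf{hits} the mark. A path on $[0,s]$ with values in $I_n$ is called a \textbf{crossing} (of the box $I_n\times[0,s]$). Then
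$$\xi(s)=\{\pi(s):\pi\text{ is a path on }[0,s]\},\qquad \xi_n(s)=\{\pi(s):\pi\text{ is a crossing}\}.$$
In particular $\xi_n(s)\subset\xi(s)$.

\subsection{Dual process}
\label{sec:dual}

We need the dual process of \cite{FGGL} for one initial state only. Given $n$ and $s$, define for $0\le u\le s$
$$\eta(u)=\{\pi(u):\pi\text{ is a path on }[u,s]\text{ with values in }I_n\text{ and }\pi(s)\geq0\},\qquad \ell(u)=\min\eta(u),$$
with $\min\emptyset=+\infty$. The set $\eta(u)$ depends only on the marks in $I_n\times\,]u,s]$. It is computed downward in time from $\eta(s)=\intv0n$, and changes only at these marks. At a mark $(j,u)$, the sets $\eta(u-)$ and $\eta(u)$ agree outside $j$, and
\begin{equation}\label{eq:dual}
j\in\eta(u-)\iff (j,u)\text{ is a spike mark and }\eta(u)\cap\{j-1,j+1\}\neq\emptyset .
\end{equation}

\subsection{Elementary properties}
\label{sec:prop}

Let $\rho_s=\P(0\in\xi(s))$. A path can be restricted to a shorter interval, and the law of the marks is invariant under shifts. Hence $\rho_s$ is non-increasing, and we define
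$$\rho=\lim_{s\to\infty}\rho_s .$$
We have $\rho\le\rho_1<1$, since with positive probability site $0$ has a leak mark during $]0,1]$ while its neighbors have no spike mark. In \cite[Corollary 1 and Theorem 3]{FGGL}, $\rho$ appears as the survival probability of the dual process on $\Z$ started from one site, and $\gamma_c$ is defined as the threshold for its positivity: $\rho>0$ if $\gamma<\gamma_c$, and $\rho=0$ if $\gamma>\gamma_c$. Thus $0<\rho<1$ under the hypothesis of Theorem \ref{thm:main}. That hypothesis is not used again.

If two paths \textbf{meet}, that is, are at the same site at some time, then following one up to that time and the other afterwards gives a path. The next lemma is the usual consequence of the nearest-neighbor interaction.

\begin{lemma}\label{lem:meet}
Let $\pi$ and $\pi'$ be paths on the same interval.
\begin{enumerate}[(i)]
\item If $\pi\le\pi'$ at one time and $\pi\geq\pi'$ at another, then they meet in the closed interval between these times. This also holds if $\pi$ and $\pi'$ are paths for two configurations which differ only in the types of their marks.
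\item $\min(\pi,\pi')$ is a path. Hence, if there is a crossing, there is a leftmost one.
\end{enumerate}
\end{lemma}

\begin{proof}
Paths at different sites never jump at the same time. So $\pi-\pi'$ moves by unit steps when it is not $0$, which gives (i). For (ii), consider a time $u$. If $\pi(u-)=\pi'(u-)$, then both paths stay or both step to a neighbor, and the minimum does the same. If $\pi(u-)<\pi'(u-)$, then $\pi(u)\le\pi'(u)$ and the minimum moves as $\pi$ does; the remaining case is symmetric. Finally, there are only finitely many crossings.
\end{proof}

The following bound is all that we need about the time of extinction. For the contact process it is \cite[Lemma 4.5]{MMVY}, and the proof is the same.

\begin{lemma}\label{lem:tau}
For all $n\ge1$ and $s>0$ we have $\P(\tau_n\le s)\le s/\E(\tau_n)$.
\end{lemma}

\begin{proof}
If $\tau_n>ks$, then each of the intervals $[(j-1)s,js]$, $1\le j\le k$, carries a path with values in $I_n$. These $k$ events are independent, and each has probability $\P(\tau_n>s)<1$. Therefore
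$$\E(\tau_n)\le s\sum_{k\geq0}\P(\tau_n>ks)\le s\sum_{k\geq0}\P(\tau_n>s)^k=\frac{s}{\P(\tau_n\le s)}.$$
\end{proof}

\section{A square-root estimate}
\label{sec:sqrt}

\begin{proposition}\label{prop:sqrt}
For all $\gamma>0$, $n\geq1$ and $s>0$,
$$\P\big(\xi_n(s)\cap\intv0n=\emptyset\big)^2\ \le\ \Big(1+\frac1\gamma\Big)\,\P\big(|\xi_n(s)|\le1\big).$$
\end{proposition}

Here is the idea. Suppose that the right half is quiescent and the system is alive. If the leftmost crossing stays away from the dual process, it uses only marks which the dual process has not examined, and we can use independence. If it comes next to the dual process, then all crossings go through one point, and a single leak there kills the system. Both devices are borrowed from percolation theory. For the exchange of two samples along an exploration see for instance \cite{Gl}, and for local modifications where two objects nearly touch see the gluing lemma of \cite{DST}.

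\begin{proof}
Let $A=\{\xi_n(s)\cap\intv0n=\emptyset\}=\{\eta(0)=\emptyset\}$ and $p=\P(A)$. On $A$, every crossing $\pi$ satisfies
\begin{equation}\label{eq:left}
\pi(u)\le\ell(u)-1\quad\text{for all }u\in[0,s].
\end{equation}
Indeed $\pi(s)<0$, so if $\pi(u)\geq\ell(u)$, then $\pi$ meets a path in $I_n$ going from $(\ell(u),u)$ to $\intv0n\times\{s\}$. Switching to that path gives a crossing which ends in $\intv0n$, contradicting $A$.

On $A\cap\{|\xi_n(s)|\geq2\}$, let $\pi$ be the leftmost crossing. Split this event into $A_1$, where $\pi(u)\le\ell(u)-2$ for all $u$, and $A_2$, where $\pi(u)=\ell(u)-1$ for some $u$. We will prove that
\begin{equation}\label{eq:two}
\P(A_1)\le p(1-p)\qquad\text{and}\qquad\gamma\,\P(A_2)\le\P(\xi_n(s)=\emptyset).
\end{equation}
Since $p\le\P(|\xi_n(s)|\le1)+\P(A_1)+\P(A_2)$, the proposition follows. Below, $\omega$ is the configuration of marks in $I_n\times\,]0,s]$.

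\medskip\noindent
\emph{The bound for $A_1$.} Call a point $(j,u)$ \emph{far} if $j\le\ell(u)-2$, where $\ell$ is computed from $\omega$. Take an independent copy $\omega'$ of $\omega$ and exchange the far marks of the two configurations. This turns $(\omega,\omega')$ into a pair $(\omega_1,\omega_2)$, where $\omega_2$ agrees with $\omega$ at the far points and $\omega_1$ agrees with $\omega$ at all other points.

The new pair has the same law as the old one. Indeed, given the finite set $\omega\cup\omega'$ with the types of its marks, each mark is allotted to $\omega$ or $\omega'$ by an independent fair coin. Read these coins in decreasing order of time. Whether a mark is far, and thus whether its coin gets turned over, depends only on the coins already read. So the coins are still independent and fair after the exchange.

By \eqref{eq:dual}, the presence or absence of a mark at a far point makes no difference to $\eta$. By downward induction on the marks of $\omega\cup\omega'$, the configurations $\omega_1$ and $\omega$ therefore have the same dual process.

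Suppose now that $\omega\in A_1$. Then $\omega_1\in A$ by the last remark. Moreover all the points $(\pi(u-),u)$ are far. To see this, note that $\pi(u-)\le\pi(u)+1\le\ell(u)-1$. If $\pi(u-)=\ell(u)-1$, then $\pi$ jumps at time $u$, and it could jump to $\ell(u)$ instead and go on to $\intv0n\times\{s\}$, contradicting $A$. The definition of a path involves only the points $(\pi(u-),u)$, so $\pi$ is a crossing for $\omega_2$. We have shown that
$$A_1\subset\{\omega_1\in A\}\cap\{\omega_2\text{ has a crossing ending in }\intv{-n}{0}\}.$$
The two events on the right are independent. The first has probability $p$, and the second has probability $1-p$ by reflection. This is the first bound in \eqref{eq:two}.

\medskip\noindent
\emph{The bound for $A_2$.} Condition on the positions of the marks. Their types are then independent, and each mark is $\gamma$ times as likely to be a leak mark as to be a spike mark.

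Let $\omega\in A_2$, and choose $u$ with $\pi(u)=\ell(u)-1$. By \eqref{eq:left} and the minimality of $\pi$, every crossing is at site $\pi(u)$ at time $u$. Since $|\xi_n(s)|\geq2$, this site has a mark during $]u,s]$. Let $x=(\pi(u),v)$ be the first one. It is a spike mark, and every crossing hits it. Let $\Phi(\omega)$ be obtained from $\omega$ by turning $x$ into a leak mark. The paths of $\Phi(\omega)$ are the paths of $\omega$ which do not hit $x$. Hence:
\begin{enumerate}[(a)]
\item $\Phi(\omega)$ has no crossing.
\item $\Phi(\omega)$ has the same function $\ell$ as $\omega$. Indeed, a path in $I_n$ which hits $x$ and ends in $\intv0n\times\{s\}$ would meet $\pi$, and this is impossible on $A$.
\end{enumerate}
The conditional probability of $\Phi(\omega)$ is $\gamma$ times that of $\omega$. In view of (a), it remains only to show that $\Phi$ is injective.

Suppose that $\Phi(\omega)=\Phi(\tilde\omega)$ with $\omega\neq\tilde\omega$, and put tildes on the objects attached to $\tilde\omega$. Then $x\neq\tilde x$, so $x$ is a leak mark in $\tilde\omega$. Also $\tilde\ell=\ell$ by (b). We may assume $u\le\tilde u$. By \eqref{eq:left},
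$$\tilde\pi(u)\le\ell(u)-1=\pi(u)\qquad\text{and}\qquad\pi(\tilde u)\le\ell(\tilde u)-1=\tilde\pi(\tilde u).$$
By Lemma \ref{lem:meet}(i), the two paths meet at some time $w\in[u,\tilde u]$. If $w<v$, then $\tilde\pi(w)=\pi(u)$, and $\tilde\pi$ stays at that site until it runs into $x$. This is impossible, as $x$ is a leak mark in $\tilde\omega$. So $v\le w\le\tilde u<\tilde v$. Consequently $\tilde\omega$ agrees with $\Phi(\omega)$ during $]0,w]$, and $\omega$ agrees with $\Phi(\omega)$ during $]w,s]$. Following $\tilde\pi$ up to time $w$ and $\pi$ afterwards gives a crossing for $\Phi(\omega)$, which contradicts (a).
\end{proof}

\section{Proof of the main theorem}
\label{sec:main}

We first show that the finite and infinite processes agree near the origin at times much smaller than $\E(\tau_n)$. We then average over time, and finally pass from the time spent active to the number of spikes.

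\subsection{Finite and infinite auxiliary processes}

\begin{proposition}\label{prop:agree}
For each integer $m\geq0$ there is a constant $C_m$, depending only on $m$ and $\gamma$, such that for all $n>m$ and $s\geq0$
$$\P\big(\xi_n(s)\cap\intv{-m}{m}\neq\xi(s)\cap\intv{-m}{m}\big)\le C_m\sqrt{\frac{s+2}{\E(\tau_n)}} .$$
\end{proposition}

\begin{proof}
The two sets are equal as soon as $\xi_n(s)$ intersects both $\intv{-n}{-m}$ and $\intv mn$. This is a classical argument, used for this model in \cite{A19}. Let $\pi$ be a path on $[0,s]$ ending at $i\in\intv{-m}{m}$. If it stays in $I_n$, then $i\in\xi_n(s)$. Otherwise let $u$ be the time of its last entrance into $I_n$, and say that $\pi(u)=n$, the other case being symmetric. A crossing $\pi'$ ending in $\intv mn$ satisfies $\pi'(u)\le\pi(u)$ and $\pi'(s)\geq\pi(s)$, so it meets $\pi$ during $[u,s]$. Switching there from $\pi'$ to $\pi$ shows that $i\in\xi_n(s)$.

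By reflection, the probability in the statement is thus at most $2\,\P(\xi_n(s)\cap\intv mn=\emptyset)$. Say that a site is \emph{muted} during a time interval if it has a leak mark and no spike mark in it. For an interval of length one this has probability $c=e^{-1}(1-e^{-\gamma})$.

Suppose that $\xi_n(s)\cap\intv mn=\emptyset$ and that the $m+1$ sites of $\intv{-1}{m-1}$ are muted during $]s,s+1]$. Then no neuron of $\intv0n$ receives a spike during this interval, and all of them are quiescent at its end. So
$$c^{m+1}\,\P\big(\xi_n(s)\cap\intv mn=\emptyset\big)\le\P\big(\xi_n(s+1)\cap\intv0n=\emptyset\big).$$
Likewise, a system with a single active neuron dies if that neuron is muted. With Lemma \ref{lem:tau} this gives
$$c\,\P\big(|\xi_n(s+1)|\le1\big)\le\P(\tau_n\le s+2)\le\frac{s+2}{\E(\tau_n)} .$$
Proposition \ref{prop:sqrt} at time $s+1$ links the two displays, and the result follows with $C_m=2c^{-m-3/2}(1+1/\gamma)^{1/2}$.
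\end{proof}

\subsection{Time averages of the auxiliary process}

Fix $i\in\Z$, $n>|i|$, $t\geq0$ and $R>0$. For a process $(U_s)$ write $\overline U=\frac1R\int_t^{t+R}U_s\,ds$. Let
$$Z_s=\ind_{i\in\xi_n(s)}\qquad\text{and}\qquad\varepsilon=C_{|i|}\sqrt{\frac{t+R+2}{\E(\tau_n)}} .$$

\begin{lemma}\label{lem:average}
For every $T>0$,
$$\E\big|\overline Z-\rho\big|\le2(\rho_T-\rho)+\frac{2T}R+\sqrt{\frac TR}+\varepsilon .$$
\end{lemma}

\begin{proof}
Let $Y_s$ be the indicator of the event that some path on $[\max(s-T,0),s]$ ends at $i$. Then $Z_s\le Y_s$ and $\E(Y_s)=\rho_{\min(s,T)}$. By Proposition \ref{prop:agree}, $\E(Z_s)\geq\rho_s-\varepsilon\geq\rho-\varepsilon$ for $s\le t+R$. Hence
\begin{equation}\label{eq:means}
\rho\le\E(\overline Y)\le\rho_T+\frac TR\qquad\text{and}\qquad\E(\overline Z)\geq\rho-\varepsilon .
\end{equation}
When $|s-s'|\geq T$, the variables $Y_s$ and $Y_{s'}$ depend on the marks of disjoint time intervals, so they are independent. In all cases their covariance is at most $1/4$. Therefore $\Var(\overline Y)\le T/R$. Since $\overline Z\le\overline Y$,
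$$\E\big|\overline Z-\rho\big|\le\big(\E(\overline Y)-\E(\overline Z)\big)+\sqrt{\Var(\overline Y)}+\big(\E(\overline Y)-\rho\big),$$
and \eqref{eq:means} concludes the proof.
\end{proof}

\subsection{Time averages of the spikes}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We saw in Section \ref{sec:prop} that $0<\rho<1$. Keep the notation above. Neuron $i$ spikes at the spike marks which find it active, so almost surely
$$N_i([t,t+R])-R\,\overline Z=\int_{]t,t+R]}Z_{s-}\,\big(dN_i^*(s)-ds\big).$$
The integrand is predictable and takes values in $\{0,1\}$. By the isometry for compensated Poisson integrals, the right-hand side has second moment $\E\int_t^{t+R}Z_s\,ds\le R$. Thus $\E\big|R^{-1}N_i([t,t+R])-\overline Z\big|\le R^{-1/2}$.

Combine this with Lemma \ref{lem:average} for $T=\sqrt R$, and sum over $i\in F$. For $R\geq1$ and $n>\max_{i\in F}|i|$ we obtain
\begin{equation}\label{eq:final}
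\E\Big|\widehat N^n_R(t,F)-|F|\cdot\rho\Big|\le\sum_{i\in F}\left(2\big(\rho_{\sqrt R}-\rho\big)+\frac4{R^{1/4}}+C_{|i|}\sqrt{\frac{t+R+2}{\E(\tau_n)}}\right).
\end{equation}
Take $R=R_n$. The first two terms tend to $0$ because $R_n\to\infty$. The third tends to $0$ because $t+R_n+2\le2R_n$ for large $n$ and $R_n/\E(\tau_n)\to0$. So the convergence holds in $L^1$, and therefore in probability.
\end{proof}

\begin{remark}
The bound \eqref{eq:final} gives slightly more than the theorem. It holds for every $\gamma>0$, including $\gamma_c$, with $\rho$ possibly equal to $0$. It also allows the window to start at any time $t_n$ such that $t_n/\E(\tau_n)\to0$.
\end{remark}

\end{document}
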